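\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}[section]

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\DeclareMathOperator{\Leng}{Length}
\DeclareMathOperator{\Ind}{Ind}

\title{Random pseudometrics:\\ a short proof that the time constant is positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an ergodic random length pseudometric $T$ on $\RR^d$. Dewan and Gayet showed that its time constant is a norm if instant one-arms decay with an exponent larger than $d-1$ and distant events decorrelate at a stretched exponential rate. We give a short and elementary proof of this theorem (Theorem~\ref{main}). It iterates a single inequality, which is a union bound over pairs of spherical shells. The same proof shows that (Theorem~\ref{strong})
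\begin{itemize}
\item decorrelation at the rate of a power of the logarithm is enough;
\item the one-arm hypothesis can be replaced by a constant bound on the probability of crossing an annulus in zero time.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Classical FPP.}
In first passage percolation (FPP), a model due to Hammersley and Welsh~\cite{HW}, the edges of $\ZZ^d$ carry i.i.d.\ non-negative times, and $T(x,y)$ is the smallest total time of a path joining $x$ to $y$. Under a moment assumption, $T(0,nv)/n$ converges to a deterministic \emph{time constant} $\mu(v)$. Kesten~\cite{Kesten} proved that $\mu$ is a norm exactly when the edges of time zero form a subcritical percolation. Ergodicity alone is no substitute for independence: there are ergodic models with positive times in which $\mu$ vanishes in some direction~\cite{HM}.

\paragraph{Random pseudometrics.}
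Dewan and Gayet~\cite{DG} obtained a positivity criterion for dependent pseudometrics on $\RR^d$, and applied it to Gaussian, Voronoi, Boolean and Riemannian FPP. Their main theorem~\cite[Theorem 2.5]{DG} has two essential hypotheses. The probability of going from the unit sphere to distance $R$ in zero time is at most $R^{-(d-1+\eta)}$, see~(\ref{arm}), and decreasing events at distance $Q$ have covariance at most $\exp(-Q^\beta)$, see~(\ref{expind}). The conclusion is that $\mu$ is a norm. We reprove this as Theorem~\ref{main}. Throughout, $T$ is a \emph{length} pseudometric. This is not listed among the hypotheses of~\cite{DG}, but the proof there uses it and the statement is false without it, see \S~\ref{assumptions}.

\paragraph{Two fast shells.}
Call a spherical shell \emph{fast} if it can be crossed in time less than $t$. A path across a shell about $n$ times larger crosses $n$ small shells in succession. If its total time is less than $(n-3)t$, then four of them are fast, and the first and last of these are far apart. Hence, from one scale to the next, the probability of being fast is squared, up to one covariance and a factor counting the pairs of shells (Proposition~\ref{comparison}). We take $n\approx k^2$ at the $k$-th scale. The squaring then beats the number of pairs, and the relative losses of time, of order $k^{-2}$, are summable.

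In~\cite[\S 4.2]{DG} all the shells have inner radius $1$, so that a small shell has a number of possible positions which is a power of the scale. The proof there pays for this by using many fast shells at once, their number being also a power of the scale. This calls for a binomial count, an iterated decoupling, and scales tuned to $\eta$ and $\beta$. Here the inner radius grows with the scale, and the number of positions is only polynomial in $k$. One pair of shells is then enough, and $\eta$ and $\beta$ play no part in the induction. In particular the argument needs only logarithmic decorrelation (Theorem~\ref{strong}). For the general theorem, this answers the question in~\cite[\S 1]{DG} of whether exponential decay is really required.

\paragraph{Earlier work.}
Renormalization through two distant bad boxes is a classical idea. For crossings in zero time it appears in Gou\'er\'e's work on the Boolean model~\cite{Gouere}, and in an argument of Vanneuville reported in~\cite[Theorem 4.11]{DG}. The latter also contains the covering of a sphere that we use in Lemma~\ref{start}. The closest precedent for our induction is Berger's linear lower bound on chemical distances in long-range percolation~\cite{Berger}, later carried over to correlated spatial graphs by L\"uchtrath~\cite{Luchtrath}. The scale ratios $k^2$ and the convergent product of losses are taken from~\cite{Berger}. Similar schemes control the speed of random walks in dynamic environments~\cite{HHSST,BHT}. On $\ZZ^d$, Andres and Pr\'evost~\cite{AP} proved positivity of $\mu$, together with large deviation bounds, from an annulus crossing criterion and a sprinkled decoupling inequality; their scales roughly double at each step.

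What this note adds is a reduction of the theorem of~\cite{DG} to the two-box scheme, in a particularly light form. The induction bears on one crossing time per scale, and concentric spheres cut the path. There is no hierarchy of good blocks and no removal of bad pieces from a path.

\paragraph{Critical exponent.}
As in~\cite{DG}, the contrapositive of the theorem bounds the one-arm probability from below when $\mu$ is not a norm. We obtain the order $R^{-(d-1)}$ at every large scale, see Corollary~\ref{exponent}.

\paragraph{Open question.}
The exponent $18d$ in condition~(\ref{logind}) has not been optimized. What is the slowest decorrelation under which Theorem~\ref{strong} remains true?

\paragraph{Structure of the paper.}
Section~\ref{statement} contains the statements and the list of assumptions. Section~\ref{proofs} contains the proofs, which use no result of~\cite{DG}. The positivity argument is all in \S~\ref{positivity}.

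\section{Statement of the general results}\label{statement}

\subsection{Random pseudometrics}

Fix $d\geq 1$ and a random pseudometric $T:(\RR^d)^2\to\RR_+$. Under conditions~(\ref{stat}) (stationarity) and~(\ref{moment}) (finite moment), the time constant
\begin{equation}\label{mu}
\mu(v):=\lim_{n\to\infty}\frac1n\,\EE\, T(0,nv),\qquad v\in\RR^d,
\end{equation}
exists and is a $\QQ$-semi-norm. Under condition~(\ref{erg}) (ergodicity), it is also the almost sure and $L^1$ limit of $T(0,nv)/n$. These standard facts are recalled in \S~\ref{existence}. As in~\cite{DG}, we say that $\mu$ is a \emph{norm} if it vanishes only at the origin; see Remark~\ref{real} for real scalars. The theorem of Dewan and Gayet is the following.

\begin{thm}[{\cite[Theorem 2.5]{DG}}]\label{main}
Assume that $T$ satisfies conditions~(\ref{erg}) (ergodicity), (\ref{moment}) (finite moment), (\ref{length}) (length), (\ref{meas}) (annular measurability), (\ref{arm}) (decay of instant one-arms) and~(\ref{expind}) (exponential quasi-independence). Then $\mu$ is a norm. More precisely, there is $c>0$ such that
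\begin{equation}\label{lower}
\forall v\in\RR^d,\quad \mu(v)\geq c\|v\|.
\end{equation}
\end{thm}

Our proof goes through a statement with weaker hypotheses.

\begin{thm}\label{strong}
The bound~(\ref{lower}) holds for some $c>0$ whenever $T$ satisfies conditions~(\ref{stat}) (stationarity), (\ref{moment}) (finite moment), (\ref{length}) (length), (\ref{meas}) (annular measurability), (\ref{rare}) (rare instant crossings) and~(\ref{logind}) (logarithmic quasi-independence).
\end{thm}

\paragraph{Critical exponents.}
The next corollary sharpens~\cite[Corollary 2.8]{DG}. The crossing time $T(A_R)$ is defined below, see~(\ref{shell}).

\begin{cor}\label{exponent}
Assume conditions~(\ref{stat}), (\ref{moment}), (\ref{length}), (\ref{meas}) and~(\ref{logind}). If $\mu(v)=0$ for some $v\neq0$, then
$$\liminf_{R\to\infty}R^{d-1}\,\PP[T(A_R)=0]>0.$$
\end{cor}

\subsection{Assumptions}\label{assumptions}

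\paragraph{Notations.}
\begin{itemize}
\item The norm $\|\cdot\|$ is Euclidean, $B(z,r)$ is the closed ball of center $z$ and radius $r$, and $S(z,r)$ is its boundary. For $0<r<R$, let $A_{r,R}$ be the shell between $S(0,r)$ and $S(0,R)$, and let $A_R:=A_{1,R}$. The crossing time of a translated shell is
\begin{equation}\label{shell}
T(z+A_{r,R}):=\inf\{T(x,y):\ x\in S(z,r),\ y\in S(z,R)\}.
\end{equation}
\item A \emph{path} is a map $\gamma:[0,1]\to\RR^d$ which is continuous for the Euclidean topology. We set
$$\Leng_T(\gamma):=\sup_{0\leq s_0\leq\dots\leq s_m\leq1}\ \sum_{j=0}^{m-1}T\big(\gamma(s_j),\gamma(s_{j+1})\big).$$
\item An event is \emph{decreasing} if it remains true when $T$ is replaced by a smaller pseudometric. It is \emph{supported} in $U\subset\RR^d$ if it is determined by the restriction of $T$ to $U\times U$. We write $\Ind^-(Q,D)$ for the supremum of
$$\big|\PP[E\cap E']-\PP[E]\,\PP[E']\big|$$
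over the decreasing events $E$ and $E'$ supported in two sets of diameter at most $D$ whose distance exceeds $Q$. It is non-decreasing in $D$.
\end{itemize}

\paragraph{Conditions for random pseudometrics.}
\begin{itemize}
\item Assumptions defining the framework
\begin{enumerate}[series=condi]
\item\label{stat} (Stationarity) For every $v\in\RR^d$, the shift $T\mapsto T(v+\cdot,v+\cdot)$ preserves the law of $T$.
\item\label{erg} (Ergodicity) Condition~(\ref{stat}) holds, and the shifts by non-zero vectors are ergodic.
\item\label{moment} (Finite moment) $\EE\,T(0,x)<\infty$ for every $x\in\RR^d$.
\item\label{length} (Length) Almost surely, for all $x$ and $y$, $T(x,y)$ is the infimum of $\Leng_T(\gamma)$ over the paths $\gamma$ from $x$ to $y$.
\item\label{meas} (Annular measurability) $T(A_{r,R})$ is a random variable for all $0<r<R$.
\end{enumerate}
\item Assumptions of Dewan and Gayet (Theorem~\ref{main})
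\begin{enumerate}[resume=condi]
\item\label{arm} (Decay of instant one-arms) For some $\eta>0$ and all large $R$,
$$\PP[T(A_R)=0]\leq R^{-(d-1+\eta)}.$$
\item\label{expind} (Exponential quasi-independence) For some $\beta>0$, every $\alpha>0$ and all $Q\geq Q_0(\alpha)$,
$$\Ind^-(Q,Q^{1+\alpha})\leq\exp(-Q^\beta).$$
\end{enumerate}
\item Weaker assumptions (Theorem~\ref{strong})
\begin{enumerate}[resume=condi]
\item\label{rare} (Rare instant crossings)
$$\liminf_{R\to\infty}\PP[T(A_{R,2R})=0]<30^{-9d}.$$
\item\label{logind} (Logarithmic quasi-independence) For some $Q_0$ and all $Q\geq Q_0$,
$$\Ind^-(Q,2Q)\leq(\log Q)^{-18d}.$$
\end{enumerate}
\end{itemize}

\paragraph{Comments on the conditions.}
\begin{itemize}
\item Condition~(\ref{length}) is implicit in~\cite{DG}: the proof of Proposition~4.4 there takes a minimizing path across a shell and splits its time among smaller shells. It cannot be dropped. Indeed, the deterministic metric $T(x,y)=\min(\|x-y\|,1)$ satisfies all the other conditions, and has $\mu=0$. We do not require minimizing paths to exist.
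\item Condition~(\ref{length}) holds when $T(x,y)=\inf_\gamma\int_\gamma\sigma$ for a random density $\sigma\geq0$, the infimum being over piecewise $C^1$ paths, because $\Leng_T(\gamma)\leq\int_\gamma\sigma$. It holds for Riemannian distances for the same reason.
\item For densities, \cite{DG} also defines $\Ind^-$ through decreasing events of $\sigma$. The theorems hold with either definition. We apply quasi-independence only to the events $\{T(z+A_{r,R})<t\}$. Stopping a path when it first meets $S(z,R)$ shows that such an event is a decreasing event of the restriction of $\sigma$ to $B(z,R)$.
\end{itemize}

\section{Proof of the general theorems}\label{proofs}

\subsection{Existence of the time constant}\label{existence}

Let $g(x):=\EE\,T(0,x)$. By stationarity and the axioms of a pseudometric, $g$ is even and subadditive. Fekete's lemma gives the limit~(\ref{mu}), and $\mu\leq g$. The function $\mu$ is even and subadditive, and $\mu(mv)=m\mu(v)$ for integers $m\geq0$, so it is a $\QQ$-semi-norm. Under ergodicity, Kingman's subadditive theorem~\cite{Kingman} shows that $T(0,nv)/n\to\mu(v)$ almost surely and in $L^1$. We will use only~(\ref{mu}).

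\begin{rem}\label{real}
Homogeneity for real scalars is a matter of regularity, unrelated to positivity. Suppose that $g$ is Lebesgue measurable, as it is when $T$ is jointly measurable. Then some set $\{g\leq a\}$ has positive measure. Its difference set, on which $g\leq2a$, is a neighbourhood of $0$ by Steinhaus' theorem. So the $\QQ$-semi-norm $\mu$ is bounded near $0$, hence Lipschitz, hence $\RR$-homogeneous.
\end{rem}

\subsection{Positivity of the time constant}\label{positivity}

From now on $T$ satisfies conditions~(\ref{stat}) (stationarity), (\ref{length}) (length) and~(\ref{meas}) (annular measurability), and we discard the null set on which~(\ref{length}) fails. A path from $B(z,r)$ to a point at distance at least $R>r$ from $z$ meets both $S(z,r)$ and $S(z,R)$. Therefore
\begin{equation}\label{cross}
\|x-z\|\leq r<R\leq\|y-z\|\quad\Longrightarrow\quad T(x,y)\geq T(z+A_{r,R}).
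\end{equation}
Theorem~\ref{strong} follows at once from the next proposition.

\begin{prop}\label{key}
Assume conditions~(\ref{rare}) (rare instant crossings) and~(\ref{logind}) (logarithmic quasi-independence). There are $c>0$ and an increasing sequence $R_k\to\infty$ such that
$$\PP\big[T(A_{R_{k-1},R_k})<cR_k\big]\xrightarrow[k\to\infty]{}0.$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{strong}]
Let $v\neq0$ and $m_k:=\lceil R_k/\|v\|\rceil$. By~(\ref{cross}), $T(0,m_kv)\geq T(A_{R_{k-1},R_k})$, so that $\EE\,T(0,m_kv)\geq(1-o(1))\,cR_k$. Dividing by $m_k$ gives $\mu(v)\geq c\|v\|$.
\end{proof}

Proposition~\ref{key} is obtained by iterating the following comparison between two scales.

\begin{prop}\label{comparison}
Let $0<r<R$ and $t>0$, let $n\geq4$ be an integer, and let $M\geq R+n(R+r)$. Then
$$\PP\big[T(A_{R,M})<(n-3)t\big]\leq\Big(\frac{3M}r\Big)^{2d}\Big(\PP\big[T(A_{r,R})<t\big]^2+\Ind^-(R,2R)\Big).$$
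\end{prop}

\begin{proof}
Let $Z$ be a maximal subset of $B(0,M)$ whose points are more than $r$ apart. Every point of $B(0,M)$ is within distance $r$ of $Z$. The balls $B(z,r/2)$, $z\in Z$, are disjoint, so $\#Z\leq(1+2M/r)^d\leq(3M/r)^d$. Call $z\in Z$ \emph{fast} if $T(z+A_{r,R})<t$.

Suppose that $T(A_{R,M})<(n-3)t$, and take a path from $S(0,R)$ to $S(0,M)$ with $\Leng_T<(n-3)t$. For $0\leq j\leq n$, let $x_j$ be its first point of norm $R+j(R+r)$, and choose $z_j\in Z$ with $\|x_j-z_j\|\leq r$. For $j<n$ we have $\|x_{j+1}-z_j\|\geq R$, so~(\ref{cross}) gives
$$\sum_{j=0}^{n-1}T(z_j+A_{r,R})\leq\sum_{j=0}^{n-1}T(x_j,x_{j+1})<(n-3)t.$$
Hence $z_j$ is fast for at least four indices $j$. The smallest and the largest of them, $i$ and $j$, satisfy $j-i\geq3$, so that
$$\|z_j-z_i\|\geq3(R+r)-2r>3R.$$

Now fix $z,z'\in Z$ with $\|z-z'\|>3R$. The events that $z$ is fast and that $z'$ is fast are decreasing. They are supported in $B(z,R)$ and $B(z',R)$, two sets of diameter $2R$ whose distance exceeds $R$. By stationarity, both occur with probability at most $\PP[T(A_{r,R})<t]^2+\Ind^-(R,2R)$. A union bound over the pairs $(z,z')$ ends the proof.
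\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
By condition~(\ref{rare}), there is $L\geq\max(Q_0,e^{30})$ with $\PP[T(A_{L,2L})=0]<30^{-9d}$. Hence there is $t>0$ with $\PP[T(A_{L,2L})<t]\leq30^{-9d}$. Define radii and times by
\begin{align*}
R_{30}&:=2L, & R_{k+1}&=k^2R_k && (k\geq29),\\
t_{30}&:=t, & t_{k+1}&=(k^2-6)\,t_k && (k\geq30).
\end{align*}
We claim that
\begin{equation}\label{induction}
\forall k\geq30,\quad p_k:=\PP\big[T(A_{R_{k-1},R_k})<t_k\big]\leq k^{-9d}.
\end{equation}
Since $R_{29}\leq L$, (\ref{cross}) gives $T(A_{R_{29},R_{30}})\geq T(A_{L,2L})$, which proves the claim for $k=30$.

Assume it for some $k\geq30$, and apply Proposition~\ref{comparison} at time $t_k$ with
$$(r,R,M)=(R_{k-1},R_k,R_{k+1}),\qquad n=k^2-3.$$
This is allowed: $nr=\frac{k^2-3}{(k-1)^2}R\leq2R$, so that $R+n(R+r)\leq k^2R=M$. Moreover $M/r\leq k^4$. Since $R_k\geq\max(Q_0,e^k)$, condition~(\ref{logind}) gives $\Ind^-(R_k,2R_k)\leq k^{-18d}$. Therefore
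$$p_{k+1}\leq(3k^4)^{2d}\cdot2k^{-18d}\leq\Big(\frac{18}{k^{10}}\Big)^d\leq(k+1)^{-9d},$$
where the last step uses $18(1+1/k)^9\leq18e^{0.3}<30\leq k$. This proves~(\ref{induction}).

Finally, $t_k/R_k$ decreases to
$$c:=\frac t{2L}\prod_{k\geq30}\Big(1-\frac6{k^2}\Big)>0,$$
so that $\PP[T(A_{R_{k-1},R_k})<cR_k]\leq p_k\to0$.
\end{proof}

It remains to check that the hypotheses of Dewan and Gayet imply ours. This is the only place where the exponent $d-1$ appears.

\begin{lem}\label{start}
For every $R>1$,
$$\PP[T(A_{R,2R})=0]\leq2d\,(3R)^{d-1}\,\PP[T(A_R)=0].$$
\end{lem}

\begin{proof}
Let $Y$ be a maximal subset of $S(0,R)$ whose points are more than $1$ apart. The balls $B(z,1/2)$, $z\in Y$, are disjoint and lie between the spheres of radii $R\pm1/2$, so
$$\#Y\leq(2R+1)^d-(2R-1)^d\leq2d\,(3R)^{d-1}.$$
Given $x\in S(0,R)$ and $y\in S(0,2R)$, there is $z\in Y$ with $\|x-z\|\leq1$, and $\|y-z\|\geq R$. By~(\ref{cross}),
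$$T(A_{R,2R})\geq\min_{z\in Y}T(z+A_R).$$
The lemma follows by a union bound and stationarity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{start} and condition~(\ref{arm}), $\PP[T(A_{R,2R})=0]=O(R^{-\eta})$, so condition~(\ref{rare}) holds. By condition~(\ref{expind}) with $\alpha=1$, for all large $Q$,
$$\Ind^-(Q,2Q)\leq\Ind^-(Q,Q^2)\leq\exp(-Q^\beta)\leq(\log Q)^{-18d},$$
so condition~(\ref{logind}) holds. Theorem~\ref{strong} now gives~(\ref{lower}).
\end{proof}

\paragraph{Critical exponent.}
The lower bound on one-arms comes from the same lemma.

\begin{proof}[Proof of Corollary~\ref{exponent}]
By Theorem~\ref{strong}, condition~(\ref{rare}) fails. Lemma~\ref{start} then gives
$$\liminf_{R\to\infty}R^{d-1}\,\PP[T(A_R)=0]\geq\frac{30^{-9d}}{2d\cdot3^{d-1}}>0.$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
S.~Andres and A.~Pr\'evost, \emph{First passage percolation with long-range correlations and applications to random Schr\"odinger operators}, Ann. Appl. Probab. \textbf{34} (2024), arXiv:2112.12096.

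\bibitem{Berger}
N.~Berger, \emph{A lower bound for the chemical distance in sparse long-range percolation models}, arXiv:math/0409021 (2004).

\bibitem{BHT}
O.~Blondel, M.~R. Hil\'ario, and A.~Teixeira, \emph{Random walks on dynamical random environments with nonuniform mixing}, Ann. Probab. \textbf{48} (2020), arXiv:1805.09750.

\bibitem{DG}
V.~Dewan and D.~Gayet, \emph{Random pseudometrics and applications}, arXiv:2004.05057 (2020).

\bibitem{Gouere}
J.-B. Gou\'er\'e, \emph{Subcritical regimes in the Poisson Boolean model of continuum percolation}, Ann. Probab. \textbf{36} (2008), 1209--1220.

\bibitem{HM}
O.~H\"aggstr\"om and R.~Meester, \emph{Asymptotic shapes for stationary first passage percolation}, Ann. Probab. \textbf{23} (1995), 1511--1522.

\bibitem{HW}
J.~M. Hammersley and D.~J.~A. Welsh, \emph{First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory}, in: Bernoulli 1713, Bayes 1763, Laplace 1813, Springer, 1965, 61--110.

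\bibitem{HHSST}
M.~Hil\'ario, F.~den Hollander, V.~Sidoravicius, R.~Soares dos Santos, and A.~Teixeira, \emph{Random walk on random walks}, Electron. J. Probab. \textbf{20} (2015), arXiv:1401.4498.

\bibitem{Kesten}
H.~Kesten, \emph{Aspects of first passage percolation}, \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV, Lecture Notes in Math. 1180, Springer, 1986, 125--264.

\bibitem{Kingman}
J.~F.~C. Kingman, \emph{The ergodic theory of subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B \textbf{30} (1968), 499--510.

\bibitem{Luchtrath}
L.~L\"uchtrath, \emph{All spatial random graphs with weak long-range effects have chemical distance comparable to Euclidean distance}, arXiv:2412.12796 (2024).

\end{thebibliography}

\end{document}
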